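\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Trial}{\textnormal{\textsc{Trial}}}
\newcommand{\Reveal}{\textnormal{\textsc{Reveal}}}
\newcommand{\cS}{\mathcal S}

\title{Simple perfect sampling of subgraphs and polymer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the perfect sampling theorems of Blanca, Cannon, and Perkins for weighted graphlets and for polymer models on bounded degree graphs. The graphlet sampler rolls one fixed die. Its ``abort'' face has positive probability exactly below the critical threshold, so the running time has a geometric tail in the number of rolls, and no percolation parameter or branching process is needed. The polymer sampler is a recursive rejection procedure analyzed by induction on the number of vertices, with no Markov chain or coupling from the past. It runs in expected time $O(n)$ instead of $O(n\log n)$, under one hypothesis fewer.
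\end{abstract}

\section{Introduction}

A perfect sampler outputs a random object whose law is exactly a prescribed distribution. This paper concerns two such distributions on a graph of bounded degree. The first is on \emph{graphlets}, the finite, nonempty, connected induced subgraphs, weighted exponentially in their size. The second is on collections of well-separated graphlets, known as \emph{polymer configurations}, which describe spin systems at low temperature.

Blanca, Cannon, and Perkins~\cite{BCP} showed that rooted graphlets can be sampled perfectly in constant expected time up to a sharp threshold, and from this they built a near linear-time perfect sampler for polymer models. We reprove both results at full strength. The proofs use only elementary probability, and the references serve for credit and comparison. We do not revisit the hardness results of~\cite{BCP}.

\subsection{Sampling rooted graphlets}

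The model of computation is that of~\cite{BCP}. It takes constant time to read an adjacency list, to draw a uniform real in $[0,1]$, to perform an arithmetic operation or comparison, and, in a finite graph, to draw a uniform vertex.

Let $G=(V,E)$ be a finite or infinite graph of maximum degree at most $\Delta$, and let $r\in V$. For $\lambda>0$, let $\nu_{G,r,\lambda}$ be the distribution that gives each graphlet $S\ni r$ probability proportional to $\lambda^{|S|}$, where $|S|$ counts vertices. For an integer $q\ge1$, put
\[
\lambda_*(\Delta,q)=\frac{(\Delta-2)^{\Delta-2}}{q(\Delta-1)^{\Delta-1}},
\qquad \lambda_*(\Delta)=\lambda_*(\Delta,1).
\]
The main theorem of~\cite{BCP} is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BCP}}]\label{thm:rooted}
Let $\Delta\ge3$ and $0<\lambda<\lambda_*(\Delta)$. Given a graph $G$ of maximum degree at most $\Delta$ and a vertex $r$, one can sample exactly from $\nu_{G,r,\lambda}$ in expected time bounded in terms of $\Delta$ and $\lambda$ alone.
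\end{theorem}

The original proof explores the cluster of $r$ in vertex percolation and then applies a rejection filter. The percolation parameter should solve $p(1-p)^{\Delta-2}=\lambda$. It is approximated by binary search, and the filter corrects for the error. The running time is bounded by dominating the cluster with two Galton--Watson trees and quoting moment bounds for subcritical branching processes. A recent variant of Mann~\cite{Mann} also solves for $p$ and compares with a Galton--Watson process.

We keep the breadth-first exploration of~\cite{BCP} and their filter, which appears below as a padding step. The change is that the probabilities of taking a vertex and of skipping it need not add up to one. We fix the second at its \emph{critical} value $(\Delta-2)/(\Delta-1)$, whatever $\lambda$ is. The first is then an explicit multiple of $\lambda$, and the hypothesis $\lambda<\lambda_*(\Delta)$ says precisely that some probability is left over. We spend it on aborting the exploration. Every step now has a fixed chance of being the last, which removes the equation for $p$, the binary search, the error correction, and the branching process.

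The use of a failure event to replace an equation by an inequality comes from the analytic samplers of Bodini, Lumbroso, and Rolin~\cite{BLR}, a variant of Boltzmann samplers~\cite{DFLS} for classes such as trees. Here the same event also supplies the whole running time bound. Section~\ref{sec:rooted} proves the theorem in the more general labeled and reweighted form of~\cite{BCP}.

\subsection{Sampling from polymer models}

Now let $G$ have $n$ vertices. A \emph{polymer} is a graphlet whose vertices are colored from $\{1,\dots,q\}$; in set notation we identify a polymer with its vertex set. For $A\subseteq V$, let $N[A]$ consist of $A$ and all its neighbors. Polymers $\gamma$ and $\gamma'$ are \emph{compatible} if $\gamma\cap N[\gamma']=\emptyset$. For a vertex $v$ we write $\gamma\nsim v$ if $\gamma$ meets $N[\{v\}]$.

A \emph{subset polymer model}~\cite{GK} assigns a weight $w_\gamma\ge0$ to each polymer. Its Gibbs distribution $\mu$ gives each set $X$ of pairwise compatible polymers probability proportional to $\prod_{\gamma\in X}w_\gamma$. A family of models is \emph{computationally feasible} if $w_\gamma$ can be computed in time bounded by a fixed polynomial in $|\gamma|$.

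\begin{theorem}\label{thm:polymer}
Fix $\Delta\ge3$, $q\ge1$, $\theta\in(0,1)$, and $0<\lambda<\lambda_*(\Delta,q)$. Consider a computationally feasible family of subset polymer models on graphs of maximum degree at most $\Delta$ such that
\begin{align}
w_\gamma&\le\lambda^{|\gamma|}&&\text{for every polymer }\gamma,\label{eq:decay}\\
\sum_{\gamma\nsim v}|\gamma|\,w_\gamma&\le\theta&&\text{for every vertex }v.\label{eq:theta}
\end{align}
Then $\mu$ can be sampled exactly in expected time $O(n)$.
\end{theorem}

Theorem 1.4 of~\cite{BCP} gives time $O(n\log n)$ under these hypotheses and a further \emph{covering} hypothesis: every vertex lies in a polymer of weight at least some fixed $\delta>0$. Theorem~\ref{thm:polymer} can be substituted for it in any application. Table~\ref{tab:compare} lists the closest results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Source & Hypotheses & Method & Perfect sample of\\
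\hline
\cite{BCP} & \eqref{eq:decay}, \eqref{eq:theta}, covering & bounding chain & $\mu$, in time $O(n\log n)$\\
\cite{Mann} & $q=1$, $w_\gamma\le(e^2\Delta)^{-|\gamma|}$ & bounding chain of~\cite{BCP} & $\mu$\\
\cite{CCLZ} & polymer sampling condition & recursion & the polymer at a vertex\\
Theorem~\ref{thm:polymer} & \eqref{eq:decay}, \eqref{eq:theta} & recursion & $\mu$, in time $O(n)$\\
\hline
\end{tabular}
\caption{Perfect samplers for subset polymer models.}\label{tab:compare}
\end{table}

The proof in~\cite{BCP} applies coupling from the past to the polymer dynamics of Chen et al.~\cite{CGGPSV}. It uses a bounding chain, a drift theorem, an amortized data structure for exponentially large sets of polymers, a Bernoulli factory, and an estimate obtained from exact tree enumeration. Mann~\cite{Mann} avoids the Bernoulli factory under a stronger decay assumption, but still turns to the bounding chain for perfect samples.

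Our sampler instead follows the lazy recursive approach of Anand and Jerrum~\cite{AJ}. Its closest relative is the marginal sampler of Chen, Chen, Liu, and Zhang~\cite{CCLZ}, which also proposes a polymer and settles its fate by recursive calls. Their analysis assumes the polymer sampling condition. As introduced in~\cite{CGGPSV}, that condition requires $w_\gamma\le(e^5q^3\Delta^3)^{-|\gamma|}$, whereas $\lambda_*(\Delta,q)$ is about $1/(eq\Delta)$.

What we add is a short argument that reaches the hypotheses of~\cite{BCP}. A vertex is deleted before every recursive call, so plain induction applies, and each polymer is charged at only one vertex, so the cost recurrence is exactly~\eqref{eq:theta}. Two further ingredients have earlier sources. Helmuth, Perkins, and Regts~\cite{HPR} sample polymer configurations by exposing one vertex at a time. Controlling a chain of dependencies by a subcritical sum like~\eqref{eq:theta} goes back to Ferrari, Fern\'andez, and Garcia~\cite{FFG}.

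\subsection{Sampling unrooted graphlets in finite graphs}

For finite $G$, let $\nu_{G,\lambda}$ give each graphlet $S$ of $G$ probability proportional to $\lambda^{|S|}$. The random-root reduction of~\cite{BCP} works unchanged with our sampler.

\begin{theorem}[{\cite[Theorem 1.7]{BCP}}]\label{thm:unrooted}
Let $\Delta\ge3$ and $0<\lambda<\lambda_*(\Delta)$. On finite graphs of maximum degree at most $\Delta$, one can sample exactly from $\nu_{G,\lambda}$ in expected time bounded in terms of $\Delta$ and $\lambda$ alone.
\end{theorem}

\section{Graphlet sampling: algorithms}

\subsection{Rooted vertex-labeled graphlets}\label{sec:rooted}

Let $G$ be finite or infinite, with maximum degree at most $\Delta$. Let $\cS_r$ consist of the graphlets that contain $r$, with vertices colored from $\{1,\dots,q\}$, together with one extra element $\emptyset$ of size $0$. Given a function $f:\cS_r\to[0,1]$ computable in time polynomial in $|\gamma|$, put
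\[
w_\gamma=f(\gamma)\lambda^{|\gamma|},\qquad Z_r=\sum_{\gamma\in\cS_r}w_\gamma .
\]
Implied constants in this section depend only on $\Delta$, $q$, $\lambda$, and the polynomial that bounds the cost of $f$.

\begin{theorem}[{\cite[Theorem 2.1]{BCP}}]\label{thm:labeled}
Let $\Delta\ge3$, $q\ge1$, and $0<\lambda<\lambda_*(\Delta,q)$, and suppose $f$ is not identically zero. Then $Z_r$ is finite, and the distribution $w_\gamma/Z_r$ on $\cS_r$ can be sampled exactly in expected time $O(1/Z_r)$.
\end{theorem}

Theorem~\ref{thm:rooted} follows by taking $q=1$, $f(\emptyset)=0$, and $f=1$ elsewhere, since then $Z_r\ge\lambda$.

To describe the algorithm, set
\[
b=\frac{\Delta-2}{\Delta-1},\qquad
a=\frac{\lambda}{b^{\Delta-2}},\qquad
\varepsilon=1-b-qa=\frac{1}{\Delta-1}\Bigl(1-\frac{\lambda}{\lambda_*(\Delta,q)}\Bigr)>0 .
\]
We use a die that shows each of the $q$ colors with probability $a$, shows \emph{skip} with probability $b$, and shows \emph{abort} with probability $\varepsilon$. For example, when $\Delta=3$ and $q=1$, these probabilities are $2\lambda$, $\frac12$, and $\frac12-2\lambda$, and the threshold is $\frac14$.

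\medskip\noindent
\textbf{Procedure} $\Trial(r)$.
\begin{enumerate}
\item Start with $\gamma=\emptyset$ and a queue containing only $r$.
\item While the queue is nonempty, remove its first vertex $u$ and roll the die.
\begin{itemize}
\item On a color, add $u$ to $\gamma$ with that color. Append to the queue, in adjacency-list order, the neighbors of $u$ that have never been queued.
\item On skip, do nothing.
\item On abort, stop and fail.
\end{itemize}
\item Keep rolling until the total number of rolls is $(\Delta-1)|\gamma|+2$. Stop and fail as soon as one of these extra rolls is not a skip.
\item Return $\gamma$ with probability $f(\gamma)$, and otherwise fail.
\end{enumerate}
Note that returning $\emptyset$ is different from failing.

\begin{lemma}\label{lem:trial}
$\Trial(r)$ returns each $\gamma\in\cS_r$ with probability exactly $b^2w_\gamma$, and its expected running time is $O(1)$.
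\end{lemma}

\begin{proof}
Step 2 rolls once per queued vertex. The queue starts with one vertex. Coloring $r$ appends at most $\Delta$ more, and coloring any other vertex appends at most $\Delta-1$, since one of its neighbors was queued earlier. So a completed Step 2 uses at most $(\Delta-1)|\gamma|+2$ rolls, and Step 3 is well defined.

Fix $\gamma\in\cS_r$ and let $k=|\gamma|$. To reach Step 4 with $\gamma$, each vertex removed from the queue must receive its color in $\gamma$ if it belongs to $\gamma$, and every other roll must be a skip. This rule determines a single sequence of rolls. That sequence does produce all of $\gamma$, because $\gamma$ is either empty or connected and contains $r$. It consists of $k$ colors and $(\Delta-2)k+2$ skips, so $\gamma$ is returned with probability
\[
a^k\,b^{(\Delta-2)k+2}f(\gamma)=b^2\lambda^kf(\gamma)=b^2w_\gamma .
\]

Each roll aborts with probability $\varepsilon$, so the number $R$ of rolls satisfies $\Pr[R>t]\le(1-\varepsilon)^t$. At most $\Delta R+1$ vertices are ever queued. The running time, including the evaluation of $f$, is therefore at most a polynomial in $R$, even if we test whether a vertex has been queued by scanning a list. Hence its expectation is $O(1)$.
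\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labeled}]
Run independent trials until one does not fail, and output its result. By Lemma~\ref{lem:trial}, a trial succeeds with probability $\rho=b^2Z_r>0$; in particular $Z_r\le b^{-2}\le4$. The output is $\gamma$ with probability $b^2w_\gamma/\rho=w_\gamma/Z_r$. Trial number $j$ is run with probability $(1-\rho)^{j-1}$, and this event is independent of its own randomness. The expected total time is thus $\sum_{j\ge1}(1-\rho)^{j-1}\cdot O(1)=O(1/Z_r)$.
\end{proof}

\subsection{Unrooted graphlets}

\begin{proof}[Proof of Theorem~\ref{thm:unrooted}]
Take $q=1$, $f(\emptyset)=0$, and $f(S)=1/|S|$ otherwise. In each round, choose a uniform vertex $r$ among the $n$ vertices of $G$ and run $\Trial(r)$; stop at the first success. By Lemma~\ref{lem:trial}, a round has expected cost $O(1)$ and returns the graphlet $S$ with probability
\[
\sum_{r\in S}\frac1n\cdot\frac{b^2\lambda^{|S|}}{|S|}=\frac{b^2\lambda^{|S|}}{n}.
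\]
So the output has law $\nu_{G,\lambda}$. The $n$ single-vertex graphlets alone give success probability $b^2\lambda$, and the expected total time is $O(1)$ as before.
\end{proof}

\section{Application to polymer models}

Assume the hypotheses of Theorem~\ref{thm:polymer}. We run $\Trial$ with $f(\emptyset)=1$ and $f(\gamma)=w_\gamma/\lambda^{|\gamma|}$, which lies in $[0,1]$ by~\eqref{eq:decay}. By Lemma~\ref{lem:trial}, $\Trial(v)$ returns $\emptyset$ with probability $b^2$ and each polymer $\gamma\ni v$ with probability $b^2w_\gamma$.

For $U\subseteq V$, let $Z(U)$ be the sum of $\prod_{\gamma\in X}w_\gamma$ over all sets $X$ of pairwise compatible polymers contained in $U$, and let $\mu_U$ be the corresponding Gibbs distribution. Thus $Z(U)\ge1$ and $\mu_V=\mu$. For $v\in W\subseteq V$, write $W-v=W\setminus\{v\}$. At most one polymer of a configuration contains $v$, and sorting configurations by that polymer gives
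\begin{equation}\label{eq:rec}
Z(W)=Z(W-v)+\sum_{\gamma:\,v\in\gamma\subseteq W}w_\gamma\,Z(W\setminus N[\gamma]).
\end{equation}

The following procedure samples the polymers that meet $N[A]$ under $\mu_U$, for a nonempty set $A\subseteq V$. It accepts a proposed polymer when a fresh sample leaves room for it.

\medskip\noindent
\textbf{Procedure} $\Reveal(U,A)$.
\begin{enumerate}
\item Set $W=U$ and $X=\{\}$.
\item Go through the vertices $v\in N[A]$ in a fixed order. If $v$ is still in $W$:
\begin{enumerate}
\item Repeat $\Trial(v)$ until either it returns $\emptyset$, or it returns a polymer $\gamma\subseteq W$ and a fresh call $\Reveal(W-v,\gamma)$ returns no polymers.
\item In the first case, delete $v$ from $W$. In the second, add $\gamma$ to $X$ and delete $N[\gamma]$ from~$W$.
\end{enumerate}
\item Return $X$.
\end{enumerate}
A \emph{round} is one trial in Step 2(a) together with the recursive call it triggers, if any.

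\subsection{Correctness and running time: Proof of Theorem~\ref{thm:polymer}}

\begin{lemma}\label{lem:correct}
$\Reveal(U,A)$ halts with probability one. Its output is distributed as the set of polymers that meet $N[A]$ in a sample from $\mu_U$.
\end{lemma}

\begin{proof}
We use induction on $|U|$; the case $U=\emptyset$ is trivial. Consider Step 2(a) at a vertex $v$, with current set $W$, and let $v\in\gamma\subseteq W$. Since $|W-v|<|U|$, the call $\Reveal(W-v,\gamma)$ halts almost surely, and it returns no polymers with probability $Z(W\setminus N[\gamma])/Z(W-v)$. So each round ends the loop with $\emptyset$ or with $\gamma$ with respective probabilities
\[
b^2\qquad\text{and}\qquad b^2\,\frac{w_\gamma\,Z(W\setminus N[\gamma])}{Z(W-v)} .
\]
These are proportional to the terms on the right of~\eqref{eq:rec}. Hence the loop halts almost surely, and its outcome is distributed as the polymer containing $v$ under $\mu_W$, with $\emptyset$ meaning that there is none.

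Under $\mu_W$, conditioned on this outcome, the remaining polymers have law $\mu_{W-v}$ or $\mu_{W\setminus N[\gamma]}$, respectively. This matches the update in Step 2(b). The procedure therefore exposes a sample from $\mu_U$ one vertex at a time: $X$ is the exposed part, and the rest has conditional law $\mu_W$. Every exposed polymer meets $N[A]$. At the end $W$ is disjoint from $N[A]$, so no other polymer does.
\end{proof}

To implement the procedure, store $W$ in one array of $n$ bits shared by all calls. Each call records the bits it clears and restores them before returning. The bit of $v$ is also cleared for the duration of each call $\Reveal(W-v,\gamma)$. We list $N[A]$ from the adjacency lists, using at most $(\Delta+1)|A|$ entries. Repeated entries are harmless, because a vertex is outside $W$ once its first entry has been handled.

\begin{lemma}\label{lem:time}
There is a constant $K$, independent of $G$, $U$, and $A$, such that $\Reveal(U,A)$ has expected running time at most $K|A|$ when started with the array representing $U$.
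\end{lemma}

\begin{proof}
Whatever happened earlier, each round ends its loop with probability at least $b^2$. So each loop has at most $b^{-2}$ rounds in expectation. Since every round uses fresh randomness, this has two consequences.

First, the expected work outside recursive calls is at most $C|A|$ for a constant $C$. Indeed, there are at most $(\Delta+1)|A|$ loops, and a trial has expected cost $O(1)$. Testing $\gamma\subseteq W$ and clearing and restoring $N[\gamma]$ cost at most a constant times the trial that built $\gamma$.

Second, the expected number of recursive calls made directly for a given polymer $\gamma$ is at most $w_\gamma$, and it is zero unless $\gamma$ meets $N[A]$. Such calls can occur only in the loop at the first listed vertex of $\gamma\cap N[A]$, because afterwards that vertex is outside $W$ and so $\gamma\not\subseteq W$. In that loop, $\gamma$ is proposed at most $b^{-2}\cdot b^2w_\gamma=w_\gamma$ times in expectation.

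Put $K=C/(1-\theta)$ and use induction on $|U|$; there are no recursive calls when $U=\emptyset$. Given the past, a recursive call for $\gamma$ has expected cost at most $K|\gamma|$. A polymer that meets $N[A]$ satisfies $\gamma\nsim u$ for some $u\in A$. By~\eqref{eq:theta}, the expected total time is therefore at most
\[
C|A|+\sum_{u\in A}\ \sum_{\gamma\nsim u}w_\gamma\cdot K|\gamma|
\;\le\;(C+\theta K)|A|\;=\;K|A|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polymer}]
Initialize the array in time $O(n)$ and run $\Reveal(V,V)$. The output has law $\mu$ by Lemma~\ref{lem:correct}, and the expected time is $O(n)$ by Lemma~\ref{lem:time}.
\end{proof}

The two lemmas also give a local sampler under the same hypotheses. Once the array is initialized, each call $\Reveal(V,A)$ returns an independent perfect sample of the polymers meeting $N[A]$, in expected time $O(|A|)$.

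\end{document}
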